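# Balanced separators in nearly linear time by the power method and sweep cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orecchia, Sachdeva and Vishnoi showed that in time $\tilde O(m)$ one can either find an $\Omega(b)$-balanced cut of conductance $O(\sqrt\gamma)$, or certify that no $b$-balanced cut has conductance at most $\gamma$. We give a short, elementary proof. The algorithm repeats one step $O(\log n)$ times: run the power method from one random vector, sweep the result, and discard the sparse ends. The only external result used is a Laplacian solver, which the original proof also uses as a black box. No matrix exponentials, matrix multiplicative weights, dimension reduction or semidefinite rounding are needed.

## 1. Introduction

Let $G=(V,E)$ have $n$ vertices, $m$ edges and degrees $d_v\ge1$. (Isolated vertices affect nothing and can be dropped.) Write $\operatorname{vol}S=\sum_{v\in S}d_v$, and let $e(S,S')$ count the edges between disjoint sets $S$ and $S'$. The *conductance* of a cut $S$ is
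$$\phi(S)=\frac{e(S,V\setminus S)}{\min\{\operatorname{vol}S,\operatorname{vol}(V\setminus S)\}}.$$
The cut is *$b$-balanced* if both sides have volume at least $b\operatorname{vol}V$.

**Theorem.** There is a randomized algorithm that, given $G$, $b\in(0,\frac12]$ and $\gamma\in(0,1)$, runs in time $O(m\log^5n)$ and with high probability outputs either

1. a $(b/2)$-balanced cut of conductance at most $192\sqrt\gamma$, or
2. a certificate that every $b$-balanced cut has conductance greater than $\gamma$.

A variant that uses no Laplacian solver has the same guarantee and runs in time $O(m\gamma^{-1/2}\log^2n)$.

This contains the main theorem of Orecchia, Sachdeva and Vishnoi [OSV, Theorem 1.1] and its solver-free companion [OSV, Theorem 3.1]. As in [OSV], the certificate is a matrix inequality, and we use exact real arithmetic. "With high probability" means with probability at least $1-n^{-c}$ for any prescribed constant $c$.

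### Previous work

Recursive spectral partitioning [KVV] achieves conductance $O(\sqrt\gamma)$ but may need $\Omega(n)$ rounds. Local methods [ST, ACL, AP] reach conductance $O(\sqrt{\gamma\log n})$ in time $\tilde O(m/\sqrt\gamma)$. Orecchia and Vishnoi [OV] obtained $O(\sqrt\gamma)$ in time $\tilde O(m/\gamma)$ by primal–dual semidefinite programming, and [OSV] reduced the time to $\tilde O(m)$.

Later work [SV, MMS] gave cleaner treatments of the matrix exponential computation in [OSV], but did not replace its partitioning argument. For $\gamma\le1/\operatorname{polylog}n$ one can instead use the cut-matching game [KRV] with nearly linear time approximate maximum flow [P]. That route uses heavier tools and still needs [OV] for larger $\gamma$. Hanauer et al. [HHMRV] gave a simple walk-and-sweep procedure, but it has conductance $O(\sqrt\gamma\log^{3/2}m)$, subconstant balance, and running time $\tilde O(m/\gamma^2)$.

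### What is new

The contribution is the algorithm and its proof. We fix one operator $R$, a constant-factor approximation to a resolvent of the Laplacian, and never change it. When vertices are discarded, we only restrict $R$ to a smaller subspace. This has the following effects.

| Task | In [OSV] | Here |
|---|---|---|
| Finding a smooth vector | Matrix exponential, via rational approximation, inexact Lanczos and Sherman–Morrison | Power method with $R$, with no error analysis |
| Comparing successive rounds | Reweighted random walks and the Golden–Thompson inequality | Jensen's inequality |
| Using randomness | Johnson–Lindenstrauss lemma | $\Pr(-\frac14<N(0,1)<\frac14)\le\frac14$ |
| Rounding | Two rounding procedures, one of them analyzed in [OV] | The standard Cheeger sweep |

As a by-product, no constant depends on $b$, so the hypothesis $b=\Omega(1)$ of [OSV] disappears. The separate theorems of [OSV] about the exponential function are not needed, and we do not reprove them.

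Several ingredients are borrowed. The outer loop is that of recursive spectral partitioning. One random vector per round is used in [KRV], and together with two-ended sweeps in [HHMRV]. The resolvent is the PageRank operator of [ACL]. The trace of a logarithmic power serves as a potential in cut-matching games [OSVV, ADK] and in outlier filtering [DKKLT]. In [ADK] it is also combined with a projection onto the surviving vertices.

## 2. The algorithm

Give $\mathbb R^V$ the inner product $\langle f,h\rangle=\sum_v d_vf(v)h(v)$. Norms, adjoints and orthogonality all refer to it. A *standard Gaussian* $g$ has independent entries $g(v)\sim N(0,1/d_v)$. Thus $\mathbb E\langle f,g\rangle^2=\|f\|^2$ and $\mathbb E\langle g,Mg\rangle=\operatorname{Tr}M$.

For $A\subseteq V$, let $E(A)$ be the set of edges inside $A$, and put
$$\mathcal E_A(f)=\sum_{uv\in E(A)}(f(u)-f(v))^2,\qquad \mathcal E=\mathcal E_V.$$
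Degrees and volumes are always those of $G$.

Let $H_A$ be the space of functions that vanish outside $A$ and satisfy $\sum_v d_vf(v)=0$. The orthogonal projection $P_A$ onto $H_A$ subtracts the weighted mean on $A$ and sets the other entries to zero. The two usual formulas for a variance are
$$\|P_Af\|^2=\min_\mu\sum_{v\in A}d_v(f(v)-\mu)^2,\qquad \operatorname{vol}(A)\,\|P_Af\|^2=\sum_{\{u,v\}\subseteq A}d_ud_v(f(u)-f(v))^2.\tag{1}$$

Fix any self-adjoint positive definite operator $R$ such that, for all $f$,
$$\frac1{16}\Big(\|f\|^2+\frac{\mathcal E(f)}\gamma\Big)\ \le\ \langle f,R^{-1}f\rangle\ \le\ \frac18\Big(\|f\|^2+\frac{\mathcal E(f)}\gamma\Big).\tag{2}$$
In particular $\|R\|\le16$. Section 4 obtains $R$ directly from a Laplacian solver. Define
$$T_A=P_ARP_A .$$

Let $\alpha=64\sqrt\gamma$. Let $k=\Theta(\log n)$ be an integer, with a sufficiently large implied constant. Call $C\subseteq A$ *sparse in $A$* if $e(C,A\setminus C)\le\alpha\operatorname{vol}C$. The empty set is sparse.

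> **Algorithm.** Start with $S=\emptyset$ and repeat the following $10k$ times.
>
> 1. Let $A=V\setminus S$. Draw a fresh standard Gaussian $g$ and compute $y=T_A^k\,g$.
> 2. Let $\mu$ be a median of $y$ on $A$, weighted by degree. Let $C_+$ be the largest set of the form $\{v\in A:y(v)>\mu+t\}$, $t\ge0$, that is sparse in $A$. Define $C_-$ likewise from the sets $\{v\in A:y(v)<\mu-t\}$.
> 3. Add $C_+$ to $S$, and then add $C_-$. After each addition, if $\operatorname{vol}S\ge\frac b2\operatorname{vol}V$, stop and output the cut $S$.
>
> If no cut was output, output $A=V\setminus S$ as the certificate.

A set $A$ is a *valid certificate* if $\operatorname{vol}(V\setminus A)<\frac b2\operatorname{vol}V$ and
$$8\|P_Af\|^2<\|f\|^2+\mathcal E(f)/\gamma\qquad\text{for all }f\ne0.\tag{3}$$

## 3. The proof

**Lemma 1 (certificate).** If $\|T_A\|<1$, then (3) holds. If a valid certificate exists, then every $b$-balanced cut has conductance greater than $\gamma$.

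*Proof.* We have $\|P_AR^{1/2}\|^2=\|T_A\|<1$. So $\|P_Af\|^2<\|R^{-1/2}f\|^2$ for $f\neq0$, and (2) gives (3).

Now let $A$ be a valid certificate and let $U$ be the smaller side of a $b$-balanced cut. Since $\operatorname{vol}(V\setminus A)\le\frac12\operatorname{vol}U$, both $a=\operatorname{vol}(A\cap U)$ and $a'=\operatorname{vol}(A\setminus U)$ are at least $\frac12\operatorname{vol}U$. By (1) and (3),
$$2\operatorname{vol}U\le\frac{8aa'}{a+a'}=8\|P_A\mathbf 1_U\|^2<\operatorname{vol}U+\frac{e(U,V\setminus U)}\gamma .$$
Hence $\phi(U)>\gamma$. ∎

We must therefore drive $\|T_A\|$ below $1$. We use the potential
$$\Psi(A)=\operatorname{vol}(A)\cdot\operatorname{Tr}T_A^{2k}.$$
The next three lemmas concern a single round. The set $A$ is fixed, expectations are over $g$, and $B=A\setminus(C_+\cup C_-)$ is the set of surviving vertices.

The idea is that $\Psi(A)$ measures the expected variance of $y$ on $A$. Since $y$ has low energy, the sweep removes almost all of its variance. This forces $\Psi$ to drop.

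**Lemma 2 (the vector has low energy).** $\ \mathbb E\,\mathcal E_A(y)\le32\gamma\,\big(\operatorname{Tr}T_A^{2k}+n4^{-k}\big)$.

*Proof.* Write $y=P_ARw$ with $w=P_AT_A^{k-1}g$. On $A$, the functions $y$ and $Rw$ differ by a constant. So, by (2) with $f=Rw$,
$$\mathcal E_A(y)\le\mathcal E(Rw)\le16\gamma\langle Rw,w\rangle=16\gamma\langle g,T_A^{2k-1}g\rangle .$$
The right side has expectation $16\gamma\operatorname{Tr}T_A^{2k-1}$. Each eigenvalue $\lambda\ge0$ of $T_A$ satisfies $\lambda^{2k-1}\le2\lambda^{2k}+2\cdot4^{-k}$, as one sees from the cases $\lambda\ge\frac12$ and $\lambda<\frac12$. Sum this over the $n$ eigenvalues. ∎

**Lemma 3 (the sweep leaves little variance).** $\ \|P_By\|^2\le 2\,\mathcal E_A(y)/\alpha^2$.

*Proof.* This is the proof of Cheeger's inequality, applied to a truncation of $y$. Let $f_\pm=\max\{\pm(y-\mu),0\}$ on $A$, and $f_\pm=0$ elsewhere. Let $s\ge0$ be least such that $\{f_+>s\}$ is sparse in $A$, so that $C_+=\{f_+>s\}$. Put $h=\min\{f_+,s\}$.

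For $0\le t<s^2$, the set $U_t=\{h^2>t\}=\{f_+>\sqrt t\}$ is not sparse in $A$. Therefore
$$\alpha\|h\|^2=\int_0^{s^2}\!\alpha\operatorname{vol}U_t\,dt\le\int_0^{s^2}\!e(U_t,A\setminus U_t)\,dt=\sum_{uv\in E(A)}|h(u)^2-h(v)^2|\le\sqrt{2\mathcal E_A(h)}\,\|h\|.$$
The last step is Cauchy–Schwarz together with $\sum_{uv\in E}(h(u)+h(v))^2\le2\|h\|^2$. Since $h=f_+$ on $B$, and truncation does not increase energy,
$$\sum_{v\in B}d_vf_+(v)^2\le\|h\|^2\le2\,\mathcal E_A(f_+)/\alpha^2.$$
The same bound holds for $f_-$. Add the two bounds. The left sides sum to $\sum_{v\in B}d_v(y(v)-\mu)^2$, which is at least $\|P_By\|^2$ by (1). On the right, $\mathcal E_A(f_+)+\mathcal E_A(f_-)\le\mathcal E_A(y)$ holds edge by edge. ∎

**Lemma 4 (the potential halves).** $\ \mathbb E\,\Psi(B)\le\frac12\Psi(A)+\frac14\,n4^{-k}\operatorname{vol}V$.

*Proof.* For $u,v\in A$ put $\sigma_{uv}^2=\mathbb E(y(u)-y(v))^2$. We claim that every $X\subseteq A$ satisfies
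$$\Psi(X)\le\sum_{\{u,v\}\subseteq X}d_ud_v\,\sigma_{uv}^2,\qquad\text{with equality for }X=A.\tag{4}$$
Fix $X$, and take an orthonormal basis $(z_i)$ of $H_X$ consisting of eigenvectors of $T_X$. Since $H_X\subseteq H_A$, the eigenvalues are $\langle z_i,Rz_i\rangle=\langle z_i,T_Az_i\rangle$. Jensen's inequality, applied in an eigenbasis of $T_A$, gives
$$\operatorname{Tr}T_X^{2k}=\sum_i\langle z_i,T_Az_i\rangle^{2k}\le\sum_i\langle z_i,T_A^{2k}z_i\rangle=\sum_i\mathbb E\langle z_i,y\rangle^2=\mathbb E\|P_Xy\|^2,$$
with equality for $X=A$. Multiplying by $\operatorname{vol}X$ and using (1) proves (4).

Inequality (4) is deterministic and holds for all $X\subseteq A$, so we may apply it to the random set $B$. Call a pair $\{u,v\}\subseteq A$ *short* if $|y(u)-y(v)|<\sigma_{uv}/4$. Since $y(u)-y(v)\sim N(0,\sigma_{uv}^2)$, each pair is short with probability at most $\frac1{2\sqrt{2\pi}}<\frac14$. Every other pair has $\sigma_{uv}^2\le16(y(u)-y(v))^2$. So (4) and (1) give
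$$\Psi(B)\le\sum_{\text{short }\{u,v\}\subseteq A}d_ud_v\,\sigma_{uv}^2\ +\ 16\operatorname{vol}(A)\,\|P_By\|^2 .$$
By the equality case of (4), the first term has expectation at most $\frac14\Psi(A)$. By Lemmas 3 and 2, the second has expectation at most
$$\frac{1024\gamma}{\alpha^2}\operatorname{vol}(A)\big(\operatorname{Tr}T_A^{2k}+n4^{-k}\big)=\tfrac14\Psi(A)+\tfrac14\,n4^{-k}\operatorname{vol}A.\qquad∎$$

**Proof of the Theorem.** *The cut.* Suppose the algorithm outputs a cut $S$. Then $S$ is a disjoint union of sets $C$, each sparse in the set $A$ of its round. An edge from $C$ to $V\setminus S$ ends in that round's $A\setminus C$. Hence $e(S,V\setminus S)\le\alpha\operatorname{vol}S$.

Before the last addition, $\operatorname{vol}S<\frac14\operatorname{vol}V$. The last set added lies strictly on one side of a median, so its volume is at most $\frac12\operatorname{vol}V$. Thus
$$\tfrac b2\operatorname{vol}V\le\operatorname{vol}S\le\tfrac34\operatorname{vol}V.$$
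So $S$ is $(b/2)$-balanced and $\phi(S)\le3\alpha=192\sqrt\gamma$.

*The certificate.* Let $\Psi_t$ be the value of $\Psi(V\setminus S)$ after round $t$, or $0$ if a cut has been output by then. Since $\|R\|\le16$, we have $\Psi_0\le2^{8k}n\operatorname{vol}V$. Iterating Lemma 4 gives
$$\mathbb E\,\Psi_{10k}\le2^{-10k}\Psi_0+\tfrac12\,n4^{-k}\operatorname{vol}V\le\tfrac32\,n4^{-k}\operatorname{vol}V.\tag{5}$$
If the algorithm outputs an invalid certificate $A$, then $\|T_A\|\ge1$ by Lemma 1. In that case $\Psi_{10k}\ge\operatorname{vol}A\ge\frac34\operatorname{vol}V$. By Markov's inequality, this has probability at most $2n4^{-k}$.

*The time.* A round applies $R$ and $P_A$ each $O(k)$ times, sorts $y$, and scans the edges to evaluate the sweep cuts. In total the algorithm makes $O(\log^2n)$ applications of $R$ and $O(m\log^2n)$ other operations. The two constructions of $R$ in the next section give the two stated running times. ∎

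## 4. The operator $R$

Let $L$ be the Laplacian of $G$, let $D$ be its diagonal degree matrix, and put $M=L+\gamma D$. Then $f^{\mathsf T}Mf=\gamma\|f\|^2+\mathcal E(f)$. So (2) only asks for a factor-two approximation to $M^{-1}$.

**With a solver.** We use the following result.

> **Kyng–Sachdeva** [KS, Theorem 3.1, with $\varepsilon=1/3$]. Let $\hat L$ be the Laplacian of a connected, positively weighted graph with $n$ vertices and $m$ edges. In expected time $O(m\log^3n)$ one can compute a matrix $Z$, given as a sparse permuted Cholesky factorization, such that $\frac23\hat L\preceq Z\preceq\frac43\hat L$ with high probability.

Abort any run that exceeds twice the expected time bound, and try up to $O(\log n)$ times. With high probability this gives, in time $O(m\log^4n)$, such a factorization with $O(m\log^3n)$ nonzero entries.

Apply this to $G$ together with one new vertex, joined to each $v$ by an edge of weight $\gamma d_v$. The principal submatrix of $\hat L$ on $V$ is $M$. Hence the corresponding submatrix $Z_0$ of $Z$ satisfies $\frac23M\preceq Z_0\preceq\frac43M$, and
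$$R=\tfrac{32}3\,\gamma\,Z_0^{-1}D$$
is self-adjoint and satisfies (2).

The kernel of $Z$ consists of the constant vectors. So to compute $Z_0^{-1}r$, solve $Zx=(r,-\sum_vr(v))$ by substitution in the factorization, and shift $x$ to vanish at the new vertex. This takes time $O(m\log^3n)$.

**Without a solver.** Use the standard Chebyshev iteration. The self-adjoint operator $D^{-1}M$ has spectrum in $[\gamma,2+\gamma]$. Let $Q_j$ be the Chebyshev polynomials of the first kind, and put
$$a=1+\gamma,\qquad \ell=\lceil\sqrt{2/\gamma}\,\rceil,\qquad p_j(x)=\frac{Q_j(a)-Q_j(a-x)}x .$$
We have $Q_\ell(a)\ge1+\ell^2\gamma\ge3$, while $|Q_\ell(a-x)|\le1$ on the spectrum. So $x\,p_\ell(x)/Q_\ell(a)\in[\frac23,\frac43]$ there, and
$$R=12\gamma\,p_\ell(D^{-1}M)/Q_\ell(a)$$
satisfies (2). The recurrence $p_0=0$, $p_1=1$, $p_{j+1}=2(a-x)p_j-p_{j-1}+2Q_j(a)$ applies $R$ in time $O(m/\sqrt\gamma)$.

## 5. Remarks

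The proof is complete. These remarks compare its output and its one external tool with those of [OSV].

**The certificate can be checked quickly.** Draw a fresh standard Gaussian $g$ and accept $A$ if $\|T_A^kg\|^2\le2^{-k}$. If $\|T_A\|\ge1$, acceptance requires the component of $g$ along a top eigenvector to be at most $2^{-k/2}$ in absolute value. This has probability at most $2^{-k/2}$. Conversely, by (5) and Markov's inequality, the algorithm outputs a certificate that is rejected with probability at most $2n2^{-k}$.

**It implies a certificate of the form used in [OSV].** Let $S=V\setminus A$, and let $f$ have weighted mean zero on $V$. By Cauchy–Schwarz and $\operatorname{vol}S\le\frac13\operatorname{vol}A$,
$$\|f\|^2=\|P_Af\|^2+\frac{\big(\sum_{v\in S}d_vf(v)\big)^2}{\operatorname{vol}A}+\sum_{v\in S}d_vf(v)^2\le\|P_Af\|^2+\frac43\sum_{v\in S}d_vf(v)^2.$$
Let $K_V$ be the complete graph with weights $d_ud_v/2m$, and let $S_v$ be its star at $v$. Then $f^{\mathsf T}L(K_V)f=\|f\|^2$ and $f^{\mathsf T}L(S_v)f\ge d_vf(v)^2$. So (3) yields
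$$L+11\gamma\sum_{v\in S}L(S_v)\succeq7\gamma\,L(K_V).$$

**The solver used in [OSV] also suffices.** That solver [KMP] solves systems in $M$ to relative error $\varepsilon$ in the $M$-norm, in time $\tilde O(m\log(1/\varepsilon))$. Take $R=16\gamma M^{-1}D$. By (2), the solver computes $Rz$ with error at most $16\varepsilon\|z\|$. The computed vector $\tilde y$ therefore satisfies
$$\|\tilde y-y\|\le16^k\big((1+\varepsilon)^k-1\big)\|g\|\le\sqrt\gamma\,2^{-k}\|g\|$$
for a suitable $\varepsilon$ with $\log(1/\varepsilon)=O(\log(n/\gamma))$. This is $O(\log n)$ in the range $\gamma\ge n^{-2}$ that the algorithm of [OSV] assumes.

Now sweep $\tilde y$ with threshold $2\alpha$. Lemma 3, the triangle inequality and $\mathcal E(f)\le2\|f\|^2$ give
$$\|P_By\|^2\le2\,\mathcal E_A(y)/\alpha^2+3\cdot4^{-k}\|g\|^2.$$
This changes only the constant in the additive term of Lemma 4, and doubles the conductance bound.
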